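\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The von Neumann condition\\ for difference schemes with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether an explicit two time level scheme with Lipschitz coefficients is stable as soon as its frozen
amplification matrix is a contraction. The answer is yes for scalar schemes in one space dimension, for any stencil
and without any dissipativity. It is no for systems: the two derivatives required by the Lax--Nirenberg theorem
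cannot be replaced by $C^s$ regularity for any $s<2$. For scalar schemes in several dimensions, we obtain the
expected bound for one time step up to a logarithm. The positive one-dimensional result rests on a discrete
integration by parts with a variable flux, which is built by induction on the width of the stencil.
\end{abstract}

\section{Introduction}

The stability of a difference scheme with variable coefficients is usually tested by freezing the coefficients and
checking that the amplification matrix has norm at most one. For symmetric hyperbolic equations, the energy estimate
only requires Lipschitz coefficients, and one would like the same to be true after discretization. The question
arises even for smooth equations. When the stencil is biased according to the sign of the velocity, or follows the
foot of a characteristic, the coefficients of the scheme are in general no better than Lipschitz.

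The justification of this test is an old subject, see \cite{RM} for an account of the classical period. With
Lipschitz coefficients, stability is known under additional structure: nonnegative coefficient matrices
\cite{friedrichs}, strict dissipation \cite{lax,kreiss,parlett}, or particular interpolation formulas \cite{FM}.
Without such structure, the reference result is the theorem of Lax and Nirenberg \cite{LN}, see also
\cite{vaillancourt}. It shows that the test is sufficient when the coefficients have \emph{two} bounded derivatives.
For rougher coefficients, the best general tools that we know are Tataru's versions of the sharp G{\aa}rding and
Fefferman--Phong inequalities \cite{tataru}. On a grid of size $h$ and for $C^s$ coefficients, they correspond to a
possible growth per time step of order $h^{2s/(2+s)}$ for systems and $h^{4s/(4+s)}$ for scalar schemes. In the
Lipschitz case this gives $h^{2/3}$ and $h^{4/5}$, while stability calls for $h$. To our knowledge, it has remained
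undecided since \cite{lax,LN} whether Lipschitz regularity is enough, even for one equation in one dimension.

Our purpose is to answer this question. Lipschitz regularity is enough for scalar schemes in one dimension. It is not
enough for systems, for which the regularity in \cite{LN} is optimal on the H\"older scale. For scalar schemes in
several dimensions we fall short by a logarithm: we replace $h^{4/5}$ by $h\,|\log h|$.

The method comes from the work of Coulombel and Lagouti\`ere \cite{CL} on outflow boundary conditions for constant
coefficient schemes. They split the local energy increment of a scheme with an arbitrary stencil into a telescopic
flux and a bulk term. They then argue by induction, applying the estimate of lower order to finite differences of the
solution. We use both ideas in the interior of the domain. The flux now depends on the grid point, and its variation
plays the role of their boundary term. It is controlled by an induction on the width of the stencil, in which the
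estimate of lower order is again applied to finite differences of the solution. Two further ideas are borrowed. Working
on slowly varying windows comes from Fefferman and Phong \cite{FP}. Alternately rescaling a cluster of roots and
splitting it into coprime factors comes from the proof of Bronshtein's theorem in \cite{PR}.

The plan is the following. The results are stated in Section \ref{sect:2}. The variable flux is constructed in
Section \ref{sect:3}, with the help of an algebraic lemma proved in Appendix \ref{appA}. Section \ref{sect:4} deduces
the scalar stability theorem. The unstable system is described in Section \ref{sect:5}, and Section \ref{sect:6} deals
with several space dimensions.

\section{Main results}
\label{sect:2}

We fix a finite stencil $\mathcal S\subset\Z^d$ and a ratio $\lambda>0$. The space step is $h\in(0,1/2]$ and the time
step is $\Delta t:=\lambda\,h$. Given functions $A_\ell$ on $\R^d$ with values in the complex $M\times M$ matrices, we
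consider the scheme
\begin{equation}
\label{scheme}
u^{n+1}_j=(P_h\,u^n)_j:=\sum_{\ell\in\mathcal S}A_\ell(j\,h)\,u^n_{j+\ell}\,,\qquad j\in\Z^d\,,\quad n\in\N\,.
\end{equation}
It is \emph{stable} if, for every $T>0$, the powers $P_h^n$ with $n\,\Delta t\le T$ are bounded on $\ell^2$ uniformly
in $h$. Apart from regularity, we make a single assumption.

\begin{assumption}[Frozen coefficient condition]
\label{as:frozen}
For all $x,\xi\in\R^d$, the amplification matrix
$\mathcal A(x,\xi):=\sum_{\ell\in\mathcal S}A_\ell(x)\,{\rm e}^{i\,\ell\cdot\xi}$ has Euclidean operator norm at most $1$.
\end{assumption}

For $M=1$ this is the von Neumann condition. It implies that the $A_\ell$ have norm at most $1$. Our first result
gives stability in the form of an energy inequality in each cell.

\begin{theorem}
\label{thm1}
Let $d=M=1$ and $\mathcal S=\{-r,\dots,p\}$, with $r,p\in\N$ and $N:=r+p\ge1$. Let Assumption \ref{as:frozen} hold,
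and let the $A_\ell$ be Lipschitz with constant $\Lambda>0$. Then for every $h$ there is a bounded sequence
$(\mathcal Q_j)_{j\in\Z}$ of Hermitian forms on $\C^N$ such that, for all $u$ and $j$,
\begin{multline}
\label{cell}
|(P_h\,u)_j|^2-|u_j|^2+\mathcal Q_{j+1}(u_{j+1-r},\dots,u_{j+p})-\mathcal Q_j(u_{j-r},\dots,u_{j+p-1})\\
\le C\,\Lambda\,h\sum_{\ell=-r}^p|u_{j+\ell}|^2\,,
\end{multline}
where $C$ depends only on $N$. In particular $\|P_h\|^2\le1+(N+1)\,C\,\Lambda\,h$, and the scheme is stable.
\end{theorem}

Since the bound concerns one time step, the coefficients may also depend on $n$ in an arbitrary way. For instance,
consider any family of scalar schemes whose weights are Lipschitz functions of the Courant number, and which satisfies
the von Neumann condition on some interval of Courant numbers. Use it for $\partial_tu+a(t,x)\,\partial_xu=0$, with
$\lambda\,a$ in that interval and $a$ uniformly Lipschitz in $x$. The resulting scheme is stable, even if $a$ vanishes
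or changes sign.

The situation is different for systems. For $1<s<2$, we denote by $C^s$ the space of bounded functions whose
derivative is bounded and H\"older continuous with exponent $s-1$.

\begin{theorem}
\label{thm2}
Let $1<s<2$ and $0<\lambda\,a\le1$. There is a scheme \eqref{scheme} with $d=1$, $M=2$ and real $C^s$ coefficients,
which satisfies Assumption \ref{as:frozen}, is consistent with $\partial_tu+a\,\partial_xu=0$, and is unstable.
More precisely, there is $c>0$ such that for every $T>0$ and all sufficiently small $h$,
\begin{equation}
\label{growth}
\max_{n\,\Delta t\le T}\|P_h^n\|\ge\exp\Big(c\,h^{-\frac{2-s}{2+s}}\,|\log h|^{-2}\Big)\,.
\end{equation}
\end{theorem}

The example extends to any $d$ and any $M\ge2$ by adding idle variables and components. The power of $h$ in
\eqref{growth} agrees with the exponent $2s/(2+s)$ recalled in the introduction. Our last result shows that such fast
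growth never occurs for scalar schemes.

\begin{theorem}
\label{thm3}
Let $M=1$ and $d\ge1$. Let Assumption \ref{as:frozen} hold, and let the $A_\ell$ be Lipschitz with constant
$\Lambda$. Then $\|P_h\|\le1+C\,h\,|\log h|$, where $C$ depends only on $d$, $\mathcal S$ and $\Lambda$.
\end{theorem}

Thus $\|P_h^n\|\le h^{-C\,T/\lambda}$ for $n\,\Delta t\le T$. We do not know whether the logarithm can be removed when
$d\ge2$.

\section{Preliminary analysis of variable fluxes}
\label{sect:3}

\subsection{Kernels and fluxes}

It is convenient to encode Hermitian forms on $m+1$ consecutive grid values by polynomials. If $f$ is a complex
homogeneous polynomial of degree $m$ in $X=(X_0,X_1)$, we set
$$
[f](X,Y):=f(X)\,\overline{f(Y)}\,,\qquad X,Y\in\R^2\,.
$$
The real linear span of these functions is denoted by $\mathcal H_m$, and its elements are called \emph{kernels}. It
is a copy of the space of Hermitian matrices of size $m+1$. We write $G\ge0$ if $G$ is a finite sum of terms $[f]$.
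Since $[f]\,[g]=[f\,g]$, inequalities between kernels can be multiplied by nonnegative kernels.

The \emph{symbol} of $G\in\mathcal H_m$ is $\sigma(G)(X):=G(X,X)$. It belongs to the space $\mathcal F_m$ of real
homogeneous polynomials of degree $2\,m$. Two kernels of degree one will be used constantly:
$$
\Omega:=X_0\,Y_0+X_1\,Y_1\,,\qquad J:=i\,(X_1\,Y_0-X_0\,Y_1)\,.
$$
With $z_\pm:=X_0\pm i\,X_1$, we have $[z_\pm]=\Omega\pm J$. The norm $\|G\|$ of $G\in\mathcal H_m$ is the least $c$
such that $\pm G\le c\,\Omega^m$. The norm $\|q\|$ of $q\in\mathcal F_m$ is the maximum of $|q|$ on the unit circle,
so that $\|\sigma(G)\|\le\|G\|$.

We shall see in Section \ref{sect:4} that the multiples of $J$ are the telescopic terms. Item (ii) below is thus the
form taken here by the integration by parts lemma of \cite{CL}. The proof is given in Appendix \ref{appA}.

\begin{lemma}
\label{ipp}
Let $m\ge1$. There is a constant $C$ for which the following holds.
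\begin{itemize}
\item[(i)] The map $\sigma:\mathcal H_m\to\mathcal F_m$ has a linear right inverse $S$.
\item[(ii)] If $\sigma(G)=0$, then $G=J\,F$ for a unique $F\in\mathcal H_{m-1}$, and $\|F\|\le C\,\|G\|$.
\item[(iii)] Every nonnegative $q\in\mathcal F_m$ is the symbol of a nonnegative kernel. Every nonnegative kernel
satisfies $\|G\|\le C\,\|\sigma(G)\|$.
\end{itemize}
\end{lemma}

For constant coefficients, Lemma \ref{ipp} already gives \eqref{cell}. The general case would follow if the
nonnegative kernel in (iii) could be chosen as a Lipschitz function of $q$, but this is impossible. Take $X=(1,t)$ and
the nonnegative polynomial $t^4-4\,\varphi^3\,t+3\,\varphi^4$, which is a Lipschitz function of $\varphi^3$ near $0$.
It vanishes at $t=\varphi$, so the matrix of any nonnegative kernel with this symbol annihilates
$(1,\varphi,\varphi^2)$. This forces the real part of its corner entry to be $-\varphi^2$.

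What we prove instead is that the kernel can be chosen so that the non-Lipschitz part of its variation is a flux,
which is dominated by the kernel itself. A dot denotes the derivative with respect to a real parameter $y$.

\begin{proposition}
\label{prop}
For every $m\ge1$ there is a constant $K$ with the following property. Let $\beta,\mu>0$, and let
$q:\R\to\mathcal F_m$ be Lipschitz, with $\|\dot q\|\le\beta$ and $q(y)\ge\mu\,|X|^{2m}$. Then there is a locally
Lipschitz map $\Gamma:\R\to\mathcal H_m$ such that $\Gamma\ge0$, $\sigma(\Gamma)=q$ and, almost everywhere,
\begin{equation}
\label{tame}
\dot\Gamma=E+J\,F\,,\qquad\|E\|\le K\,\beta\,,\qquad\pm[b]\,F\le K\,\frac\beta\mu\,\Gamma\,,
\end{equation}
for every linear polynomial $b$ such that $[b]\le\Omega$.
\end{proposition}

The proposition also applies on an interval, since $q$ can be extended by constants. In the rest of this section, $c$
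and $C$ are positive constants that depend only on $m$.

\subsection{Adapted coordinates}

Rescaling $q$ and $y$, we may assume that $\beta=\mu=1$. Let $g(y)\ge1$ be the minimum of $q(y)$ on the unit circle.
This function is $1$-Lipschitz. If $\Gamma$ is suitable for $q-(g-1)\,|X|^{2m}$, then $\Gamma+(g-1)\,\Omega^m$ is
suitable for $q$. We may therefore assume from now on that
\begin{equation}
\label{normal}
\min_{|X|=1}q(y)=1\quad\text{for all }y\,,\qquad\|\dot q\|\le2\,.
\end{equation}
This reduction has no counterpart for matrices. Its benefit is that \emph{$\dot q(y)$ vanishes at every minimizer of
$q(y)$}, whenever it exists.

Let $X\wedge Y:=X_0\,Y_1-X_1\,Y_0$, and let $\mathrm d(X,Y):=|X\wedge Y|/(|X|\,|Y|)$ be the chordal distance on the
complex projective line. A nonzero nonnegative $w\in\mathcal F_m$ can be written as
$$
w(X)=\kappa\,\prod_{k=1}^{2m}|X\wedge\zeta_k|\,,\qquad X\in\R^2\,,
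$$
with $\kappa>0$ and unit vectors $\zeta_k\in\C^2$, which we call its \emph{roots}. The number $\kappa$ and the
unordered projective roots depend continuously on $w$. Let $\delta\in[0,1]$ be the diameter of the set of roots. This
set is invariant under conjugation.

For $w=q(y)$ no root is real, so $\delta>0$. We denote by $\varphi$ a minimizer on the unit circle, and we put
$$
\alpha:=\kappa\,\delta^{2m}\,,\qquad\tau:=\alpha/\delta\,.
$$
Up to a phase, a root can be written as $\zeta=e\,\cos\vartheta+i\,e^\perp\sin\vartheta$, with $e,e^\perp$ real
orthonormal and $0\le\vartheta\le\pi/4$. Then
$\mathrm d(\zeta,e)=\sin\vartheta\le\sin2\vartheta=\mathrm d(\zeta,\bar\zeta)\le\delta$. All the roots are thus within
$2\,\delta$ of $e$, and $1=q(\varphi)\le q(e)\le\kappa\,(2\,\delta)^{2m}$. Hence some root is within $2\,\delta$ of
$\varphi$, and
\begin{equation}
\label{basic}
\tau\ge\alpha\ge4^{-m}\,,\qquad\mathrm d(\varphi,\zeta_k)\le3\,\delta\quad\text{for all }k\,.
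\end{equation}

Fix $y_0$. Quantities written without an argument refer to $y_0$. Rotations preserve $\Omega$ and $J$, so we may assume
that $\varphi=(1,0)$. The \emph{coordinates adapted to $y_0$} are $X':=(X_0,X_1/\delta)$. A prime indicates an object
or a norm computed in these coordinates. Thus
$$
\Omega'=\Omega+(\delta^{-2}-1)\,[X\wedge\varphi]\ge\Omega\,,\qquad J'=J/\delta\,.
$$
We write $\Omega'_y$ for the kernel associated in the same way with another point $y$. By \eqref{basic},
$$
\frac{q(y_0)}\alpha=\prod_{k=1}^{2m}|X'\wedge\zeta_k'|\,,\qquad1\le|\zeta_k'|\le4\,.
$$
As a polynomial in $X'$, $q(y_0)/\alpha$ therefore belongs to the fixed compact set
$$
\mathcal K:=\big\{w\in\mathcal F_m\,:\,w\ge0\,,\ 1\le\kappa(w)\le4^{2m}\,,\ \delta(w)\ge1/16\big\}\,.
$$
The next lemma says that these coordinates remain adapted on a window of length comparable to $\tau$.

\begin{lemma}
\label{window}
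There are $\eps_0,c_0,C_0>0$, depending only on $m$, such that for $0<\eps\le\eps_0$ and
$|y-y_0|\le\eps\,\tau/C_0$:
\begin{itemize}
\item[(a)] $\|q(y)-q(y_0)\|'\le\eps\,\alpha$;
\item[(b)] $\tau(y)\le C\,\tau$ and $c\,\Omega'\le\Omega'_y\le C\,\Omega'$;
\item[(c)] $\|S(\dot q(y))\|'\le C_0\,\delta$, whenever $\dot q(y)$ exists;
\item[(d)] $q(y)\ge c_0\,|X'|^{2m}$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that (b), (c) and (d) hold at any $y$ where $\|q(y)-q(y_0)\|'\le\eps_0\,\alpha$. Then (c) gives
$\|\dot q\|'\le C_0\,\delta$ as long as this inequality holds, and (a) follows on the whole window by continuity.

Since $\mathcal K$ is compact, we can choose $\eps_0$ so that, in the primed coordinates, the roots of $q(y)/\alpha$
are within $1/100$ of those of $q(y_0)/\alpha$, and $\kappa$ changes at most by a factor $2$. Let us normalize the
roots by $|\zeta'|=1$. Those of $q(y_0)$ then satisfy $|\zeta|\ge1/4$, so those of $q(y)$ satisfy
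$1/5\le|\zeta|\le1$. For the latter, we have
$$
\mathrm d(\zeta_k,\zeta_l)=\frac{\delta\,\mathrm d'(\zeta_k,\zeta_l)}{|\zeta_k|\,|\zeta_l|}\,,\qquad
\mathrm d(\zeta_k,\varphi)\le5\,\delta\,,\qquad
\kappa(y)=\kappa\,\kappa'\big(q(y)/\alpha\big)\prod_k|\zeta_k|\,.
$$
Their primed diameter is at least $1/25$. Hence $\delta(y)$ and $\kappa(y)$ are comparable to $\delta$ and $\kappa$,
and \eqref{basic} at the point $y$ gives $\mathrm d(\varphi(y),\varphi)\le C\,\delta$. In particular,
$[X\wedge\varphi(y)]\le2\,[X\wedge\varphi]+C\,\delta^2\,\Omega$, and the same holds with $\varphi$ and $\varphi(y)$
exchanged. This proves (b).

To prove (c), expand $S(\dot q(y))$ on the monomials $X_0^{m-k}X_1^k\,Y_0^{m-l}Y_1^l$. All coefficients are bounded by
$C$. The one with $k=l=0$ is the value of $\dot q(y)$ at $\varphi$. It is bounded by $C\,\delta$, because $\dot q(y)$
vanishes at $\varphi(y)$. Passing to the primed coordinates multiplies each of the other coefficients by
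$\delta^{k+l}\le\delta$. This proves (c).

By (b), it is enough to prove (d) for $y=y_0$. Let $|X|=1$, so that $|X'|\le1+|X_1|/\delta$. If
$|X_1|\le6\,\delta$, then $|X'|^{2m}\le7^{2m}\,q(X)$ by \eqref{normal}. Otherwise \eqref{basic} gives
$\mathrm d(X,\zeta_k)\ge|X_1|/2$, and $q(X)\ge\alpha\,(|X_1|/2\delta)^{2m}\ge4^{-m}\,(|X'|/4)^{2m}$.
\end{proof}

\subsection{Construction of the flux}

\begin{proof}[Proof of Proposition \ref{prop}]
We assume that the proposition holds in all degrees from $1$ to $m-1$, which is an empty hypothesis if $m=1$. We first
work on the window $I$ of Lemma \ref{window} around $y_0$, in the adapted coordinates. For a small
$c_1\in(0,c_0/2]$, we set
$$
w(y):=\alpha^{-1}\,\big(q(y)-c_1\,|X'|^{2m}\big)\,,\qquad y\in I\,.
$$
By Lemma \ref{window} and \eqref{basic},
\begin{equation}
\label{w}
\alpha\,w\ge c_1\,|X'|^{2m}\,,\qquad\|\alpha\,\dot w\|'\le C\,\delta\,,\qquad
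\big\|w(y)-q(y_0)/\alpha\big\|'\le\eps+4^m\,c_1\,.
\end{equation}
We shall attach to each $w_*\in\mathcal K$ an open neighborhood, and give a construction that works when $w(I)$ is
contained in it. Finitely many of these neighborhoods cover $\mathcal K$. By the Lebesgue number lemma and \eqref{w},
we can then fix $\eps$ and $c_1$, depending only on $m$, so that $w(I)$ is always contained in one of them.

The aim of the construction is to find $\Gamma$ on $I$, with symbol $q$, such that
\begin{equation}
\label{local}
\Gamma\ge c_1\,\Omega'^{\,m}\,,\qquad\dot\Gamma=E'+J'\,F'\,,\qquad\|E'\|'\le C\,\delta\,,\qquad
\pm[b]\,F'\le C\,\delta\,\Gamma\quad\text{if }[b]\le\Omega'\,.
\end{equation}
\medskip

$\bullet$ \underline{The case where $w_*$ has no real root}. Applying Lemma \ref{ipp} (iii) to $w_*$ minus a small
multiple of $|X'|^{2m}$, we find a positive definite kernel $G_*$ with symbol $w_*$. For $w$ close to $w_*$, the
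kernel $G_*+S'(w-w_*)$ is nonnegative. Therefore
$$
\Gamma:=c_1\,\Omega'^{\,m}+\alpha\,\big(G_*+S'(w-w_*)\big)
$$
satisfies \eqref{local} with $F'=0$.
\medskip

$\bullet$ \underline{The induction step}. Suppose that $w_*$ has a real root. Its multiplicity is an even number
$2\,m_1$. Since the roots of $w_*$ do not all coincide, $m_2:=m-m_1\ge1$. In particular, this case does not occur for
$m=1$. We factor $w_*=w_{*1}\,w_{*2}$, with $w_{*i}\in\mathcal F_{m_i}$ nonnegative and coprime.

The product map is a submersion at a coprime pair. Near $w_*$ we can thus write $w=w_1\,w_2$, where
$w_i\in\mathcal F_{m_i}$ is close to $w_{*i}$ and is a smooth function of $w$ with bounded derivative. If $w$ is
positive, then $w_1$ and $w_2$ do not vanish on the real circle, so they are positive too. They are also bounded, and
\eqref{w} gives
$$
\alpha\,w_i\ge c\,|X'|^{2m_i}\,,\qquad\|\alpha\,\dot w_i\|'\le C\,\delta\,.
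$$
We apply the induction hypothesis to $\alpha\,w_i$, in the primed coordinates. It provides $\Gamma_i\ge0$ with symbol
$\alpha\,w_i$, such that
$$
\dot\Gamma_i=E_i+J'\,F_i\,,\qquad\|E_i\|'\le C\,\delta\,,\qquad
\pm[b]\,F_i\le C\,\delta\,\Gamma_i\quad\text{if }[b]\le\Omega'\,.
$$
Moreover $\|\Gamma_i\|'\le C\,\alpha$ by Lemma \ref{ipp} (iii). We set
$$
\Gamma:=c_1\,\Omega'^{\,m}+\frac{\Gamma_1\,\Gamma_2}\alpha\,,\qquad
E':=\frac{E_1\,\Gamma_2+\Gamma_1\,E_2}\alpha\,,\qquad F':=\frac{F_1\,\Gamma_2+\Gamma_1\,F_2}\alpha\,.
$$
Multiplying the inequalities for $E_1,F_1$ by $\Gamma_2$, and those for $E_2,F_2$ by $\Gamma_1$, we obtain
\eqref{local}. In terms of grid functions, multiplying by $\Gamma_2=\sum[f]$ means applying the inequality of lower
order to the finite differences of the solution that correspond to the polynomials $f$.
\medskip

$\bullet$ \underline{Back to the original coordinates}. Let $E:=S(\dot q)$, so that $\|E\|\le C$. The kernels $E$ and
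$E'$ have the same symbol, and their primed norms are at most $C\,\delta$ by Lemma \ref{window} (c) and \eqref{local}.
By Lemma \ref{ipp} (ii), $E'-E=J'\,F''$ with $\|F''\|'\le C\,\delta$. Hence
$$
\dot\Gamma=E+J\,F\,,\qquad F:=(F'+F'')/\delta\,.
$$
If $[b]\le\Omega$, then $[b]\le\Omega'$, and so $\pm[b]\,F''\le C\,\delta\,\Omega'^{\,m}\le C\,\delta\,\Gamma$. We
conclude that $\pm[b]\,F\le C\,\Gamma$. This is \eqref{tame} on the window $I$.
\medskip

$\bullet$ \underline{Gluing the windows}. Starting from $y_0:=0$, define $y_{\nu+1}:=y_\nu+c_2\,\tau(y_\nu)$. This
sequence tends to infinity by \eqref{basic}. By Lemma \ref{window} (b), we can choose $c_2$ so that the window around
$y_\nu$ contains $[y_\nu,y_{\nu+2}]$. Let $\Gamma^\nu$ be the kernel constructed on that window. We set
$\Gamma:=\Gamma^0$ on $[y_0,y_1]$ and, for $\nu\ge1$,
$$
\Gamma:=(1-\theta)\,\Gamma^{\nu-1}+\theta\,\Gamma^\nu\quad\text{on }[y_\nu,y_{\nu+1}]\,,
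$$
where $\theta$ increases affinely from $0$ to $1$. The bounds \eqref{tame} are preserved by convex combinations. It
remains to estimate the additional term $\dot\theta\,(\Gamma^\nu-\Gamma^{\nu-1})$.

We use the coordinates adapted to $y_\nu$. Both kernels are nonnegative and have symbol $q$, so their primed norms are
at most $C\,\alpha$. Their difference is thus $J'\,F^\sharp$, with $\|F^\sharp\|'\le C\,\alpha$. Since
$\dot\theta=\delta/(c_2\,\alpha)$, we get
$$
\dot\theta\,(\Gamma^\nu-\Gamma^{\nu-1})=J\,F^\flat\,,\qquad\|F^\flat\|'\le C\,.
$$
By \eqref{local} and Lemma \ref{window} (b), both kernels are bounded below by $c\,\Omega'^{\,m}$. Hence
$\pm[b]\,F^\flat\le C\,\Omega'^{\,m}\le C\,\Gamma$ whenever $[b]\le\Omega$. This proves \eqref{tame} for $y\ge0$. The
half-line $y\le0$ is treated symmetrically, starting from the same $\Gamma^0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
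\label{sect:4}

The polynomials $e_k:=z_+^k\,z_-^{N-k}$, $0\le k\le N$, form a basis in degree $N$. For a sequence $u$ and an index
$j$, we identify the kernel $[\sum_kf_k\,e_k]$ with the quantity $|\sum_kf_k\,u_{j-r+k}|^2$. This extends linearly to
an order preserving identification of $\mathcal H_N$ with the Hermitian forms in $(u_{j-r},\dots,u_{j+p})$. We identify
$\mathcal H_{N-1}$ with the Hermitian forms on $\C^N$ in the same way. For $\Phi\in\mathcal H_{N-1}$, the kernels
$[z_+]\,\Phi$ and $[z_-]\,\Phi$ then stand for
$$
\Phi(u_{j+1-r},\dots,u_{j+p})\qquad\text{and}\qquad\Phi(u_{j-r},\dots,u_{j+p-1})\,.
$$
Since $2\,J=[z_+]-[z_-]$, the multiples of $J$ are indeed the telescopic terms. Also, $\Omega^N$ stands for a form
that is bounded by $\sum_\ell|u_{j+\ell}|^2$. In this section, $C$ depends only on $N$.

The local energy loss $|u_j|^2-|(P_h\,u)_j|^2$ is the kernel
$$
G_j:=[e_r]-\Big[\sum_{\ell=-r}^pA_\ell(j\,h)\,e_{r+\ell}\Big]\,.
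$$
Its symbol at $X=(\cos\frac\xi2,\sin\frac\xi2)$ is $1-|\mathcal A(j\,h,\xi)|^2\ge0$. Let $G(y)$ be the piecewise affine
interpolation of the $G_j$. It has a nonnegative symbol, and $\|\dot G\|\le\beta:=C\,\Lambda\,h$. We apply Proposition
\ref{prop} with $m=N$ to
$$
q:=\sigma(G)+\mu\,|X|^{2N}\,,\qquad\mu:=2\,K\,\beta\,.
$$
By Lemma \ref{ipp}, the resulting kernel can be written as
\begin{equation}
\label{split}
\Gamma=G+\mu\,\Omega^N+J\,\Phi\,,
\end{equation}
where $\Phi$ is bounded and locally Lipschitz. Differentiating, we find $J\,(\dot\Phi-F)=E-\dot G$, so
$\|\dot\Phi-F\|\le C\,\beta$. The polynomials $b_\pm:=z_\pm/\sqrt2$ satisfy $[b_\pm]\le\Omega$ and
$J=[b_+]-[b_-]$. For each of them, \eqref{tame} gives
$$
\pm[b]\,\dot\Phi\le\tfrac12\,\Gamma+C\,\beta\,\Omega^N\,.
$$

Let $\overline\Gamma_j:=\int_j^{j+1}\Gamma(y)\,{\rm d}y$. Integrating the last inequality and using $\Gamma\ge0$, we get
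for $j\le y\le j+1$:
\begin{align*}
[b_+]\,\Phi(y)&\le[b_+]\,\Phi(j+1)+\tfrac12\,\overline\Gamma_j+C\,\beta\,\Omega^N\,,\\
-[b_-]\,\Phi(y)&\le-[b_-]\,\Phi(j)+\tfrac12\,\overline\Gamma_j+C\,\beta\,\Omega^N\,.
\end{align*}
We insert these bounds in \eqref{split} and integrate over $[j,j+1]$. The terms $\overline\Gamma_j$ cancel, and we are
left with
$$
0\le G_j+[b_+]\,\Phi(j+1)-[b_-]\,\Phi(j)+C\,\beta\,\Omega^N\,.
$$
This is \eqref{cell} with $\mathcal Q_j:=-\Phi(j)/2$. For $u\in\ell^2$, the fluxes cancel when we sum over $j$, which
gives the bound on $\|P_h\|$. \qed

\section{An unstable system}
\label{sect:5}

In this section we prove Theorem \ref{thm2}. The example is suggested by the integration by parts above. For a real
matrix $B(x)$, the symmetric part of $B$ enters the square $|h\,u'+B\,u|^2$ through a flux, and otherwise only through
$B^TB$. If that part has size $\rho$ and oscillates, then the oscillation of the flux has size $\rho$, while that of
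the coefficients only has size $\rho^2$.

\subsection{The scheme}

We introduce the matrices
$$
\mathsf K:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\,,\qquad
\mathsf R(\theta):=\begin{pmatrix}\cos\theta&\sin\theta\\\sin\theta&-\cos\theta\end{pmatrix}\,.
$$
For $k\ge1$, choose disjoint open intervals of length $3\,k^{-2}$, and let $I_k$ be the middle third of the $k$-th one.
Let $\chi_k$, with values in $[0,1]$, be supported in the $k$-th interval and equal to $1$ on $I_k$. We take the
$\chi_k$ to be translates and dilates of a fixed smooth function. With $\rho_k:=2^{-k\,s/2}$, we set
$$
\rho(x):=\sum_k\rho_k\,\chi_k(x)\,,\qquad V(x):=\sum_k\rho_k^2\,\chi_k(x)^2\,\mathsf R(2^k\,x)\,.
$$
The terms of $\rho$ are uniformly bounded in $C^2$. The $k$-th term of $V$ has derivatives of order $l\le2$ bounded by
$C\,2^{k\,(l-s)}$, so it is bounded in $C^s$ uniformly in $k$. Since the supports are disjoint, $\rho$, $\rho^2$ and
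$V$ belong to $C^s$.

The scheme is defined by its amplification matrix
$$
\mathcal A(x,\xi):=p_0(\xi)\,\Big(I-\tfrac1{12}\,\sin^2\tfrac\xi2\;\mathsf q(x,\xi)\Big)\,,
$$
where
\begin{align*}
p_0(\xi)&:=1-\lambda\,a\,\cos^4\tfrac\xi2\,\big(1-{\rm e}^{-i\,\xi}\big)\,,\\
\mathsf q(x,\xi)&:=\big(4\,\cos^2\tfrac\xi2+2\,\rho^2\big)\,I-2\,i\,\rho\,\sin\xi\;\mathsf K+2\,V\,.
\end{align*}
Its coefficients are real and of class $C^s$, and its stencil is contained in $\{-5,\dots,5\}$. It is consistent with
the transport equation because $\mathcal A=(1-i\,\lambda\,a\,\xi)\,I+O(\xi^2)$.

The Hermitian matrices $i\,\mathsf K$ and $V$ are traceless and anticommute, and their squares are $I$ and $\rho^4\,I$.
The eigenvalues of $\mathsf q$ are therefore
$$
4\,\cos^2\tfrac\xi2+2\,\rho^2\pm2\,\big(\rho^2\,\sin^2\xi+\rho^4\big)^{1/2}\,.
$$
They lie in $[0,12]$, because $\rho^2\sin^2\xi+\rho^4\le(2\cos^2\frac\xi2+\rho^2)^2$ and $\rho\le1$. Finally,
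$p_0(\xi)$ is a convex combination of $1$ and ${\rm e}^{-i\,\xi}$. Hence Assumption \ref{as:frozen} holds.

\subsection{A growing solution}

The quantity $2^{k-1}h/\rho_k$ is multiplied by $2^{1+s/2}<4$ when $k$ increases by one. For $h$ small, we can thus
choose $k$ such that
$$
\eta:=2^{k-1}\,h\in[\rho_k/4,\rho_k]\,.
$$
Then $k$ is comparable to $|\log h|$, and $\rho_k^2$ is comparable to $h^{2s/(2+s)}$.

The orthogonal vectors $\mathsf e_\pm:=(1,\mp i)$ satisfy $\mathsf K\,\mathsf e_\pm=\pm i\,\mathsf e_\pm$ and
$\mathsf R(\theta)\,\mathsf e_\pm={\rm e}^{\mp i\,\theta}\,\mathsf e_\mp$. Consider the sequences
\begin{equation}
\label{ansatz}
u_j=(-1)^j\,\big(\gamma_+\,{\rm e}^{i\,\eta\,j}\,\mathsf e_++\gamma_-\,{\rm e}^{-i\,\eta\,j}\,\mathsf e_-\big)\,.
\end{equation}
At the points $j\,h\in I_k$, we have $\rho=\rho_k$ and $V=\rho_k^2\,\mathsf R(2\,\eta\,j)$. At these points, $P_h\,u$ is
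again of the form \eqref{ansatz}, with $(\gamma_+,\gamma_-)$ multiplied by the matrix
$$
\mathsf T:=\Big(I-\tfrac1{12}\,\cos^2\tfrac\eta2\;\mathsf B\Big)
\begin{pmatrix}p_0(\pi+\eta)&0\\0&p_0(\pi-\eta)\end{pmatrix}\,,
$$
where
$$
\mathsf B:=\big(4\,\sin^2\tfrac\eta2-2\,\rho_k\,\sin\eta\big)\,I+2\,\rho_k^2\begin{pmatrix}1&1\\1&1\end{pmatrix}\,.
$$
The smaller eigenvalue of the symmetric matrix $\mathsf B$ is
$$
\eta^2-2\,\rho_k\,\eta+O(\rho_k^4)\le-\tfrac7{16}\,\rho_k^2+O(\rho_k^4)\,,
$$
and the other one exceeds it by $4\,\rho_k^2$. Since $p_0(\pi\pm\eta)=1+O(\eta^4)$, we have
$\mathsf T=I-\mathsf B/12+O(\rho_k^4)$. By Gershgorin's theorem in an eigenbasis of $\mathsf B$, the matrix $\mathsf T$
has an eigenvalue $z$ with $|z|\ge1+\rho_k^2/30$ when $h$ is small.

Let $u^0$ be given by \eqref{ansatz}, with a corresponding eigenvector, for $j\,h\in I_k$, and let it vanish elsewhere.
Let $n$ be the integer part of $1/(20\,k^2\,h)$. Information travels by at most five cells per time step, so
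$u^n_j=z^n\,u^0_j$ when $j\,h$ is in the middle half of $I_k$. The modulus of $u^0_j$ is constant on $I_k$. For $h$
small, we obtain
$$
\|P_h^n\|\ge\tfrac12\,|z|^n\ge\exp\Big(\frac{c\,\rho_k^2}{k^2\,h}\Big)\,.
$$
A real operator has the same norm on real and on complex sequences, and $n\,\Delta t\le\lambda/(20\,k^2)$ tends to zero
with $h$. This proves \eqref{growth}. \qed

\section{Scalar schemes in several space dimensions}
\label{sect:6}

We finally prove Theorem \ref{thm3}. In several variables, a nonnegative trigonometric polynomial need not be a sum of
squares, so the construction of Section \ref{sect:3} is not available. We only keep its first step, the subtraction of
the minimum, and we repeat it at every frequency scale. Here $C$ depends on $d$, $\mathcal S$ and $\Lambda$.

Write $q(j,\xi):=1-|\mathcal A(j\,h,\xi)|^2=\sum_\ell q_\ell(j)\,{\rm e}^{i\,\ell\cdot\xi}\ge0$. The $q_\ell$ are
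bounded, and Lipschitz in $j$ with constant $C\,h$. With $(T^\ell u)_j:=u_{j+\ell}$, the operator
$Q:=\sum_\ell q_\ell\,T^\ell$ satisfies
\begin{equation}
\label{PP}
\|I-P_h^*\,P_h-Q\|\le C\,h\,.
\end{equation}

For a nonempty compact set $B\subset\T^d$, let $g_B(j):=\min_{\xi\in B}q(j,\xi)\ge0$ and $R_B:=Q-g_B$. Put
$\delta_k:=2^{-k}\,{\rm diam}\,\T^d$. Let $\mathcal E_k$ be the least nonnegative constant such that
$$
{\rm Re}\,\langle R_B\,v,v\rangle\ge-\mathcal E_k\,\|v\|^2
$$
whenever ${\rm diam}\,B\le\delta_k$ and the Fourier transform of $v\in\ell^2$ is supported in $B$. For such $B$ and
$v$, choose $\xi_0\in B$ and write
\begin{equation}
\label{RB}
R_B=f+\sum_\ell q_\ell\,\big(T^\ell-{\rm e}^{i\,\ell\cdot\xi_0}\big)\,,\qquad
f(j):=\max_{\xi\in B}\big(q(j,\xi_0)-q(j,\xi)\big)\,.
\end{equation}
The function $f$ is bounded by $C\,\delta_k$, and it is Lipschitz with constant $C\,\delta_k\,h$. The differences
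$(T^\ell-{\rm e}^{i\,\ell\cdot\xi_0})\,v$ have norm at most $C\,\delta_k\,\|v\|$. In particular,
$\mathcal E_k\le C\,\delta_k$.

Now take a smooth partition $\sum_\nu\psi_\nu^2=1$ of $\T^d$ at the scale $\delta_{k+1}$. The functions $\psi_\nu$ are
real, their supports have diameter at most $\delta_{k+1}$, and at most $C$ of these supports meet $B$. Their Fourier
coefficients satisfy $\sum_\ell|\ell|\,|\widehat\psi_\nu(\ell)|\le C/\delta_k$. We view them as Fourier multipliers.
The commutator of $\psi_\nu$ with a bounded $L$-Lipschitz function of $j$ then has norm at most $C\,L/\delta_k$.
Applying this to each term of \eqref{RB}, we get
$$
\|(\psi_\nu\,R_B-R_B\,\psi_\nu)\,v\|\le C\,h\,\|v\|\,.
$$
For the indices $\nu$ such that $B_\nu:=B\cap{\rm supp}\,\psi_\nu$ is not empty, we have $g_{B_\nu}\ge g_B$. Summing over
these indices,
\begin{align*}
{\rm Re}\,\langle R_B\,v,v\rangle
&\ge\sum_\nu{\rm Re}\,\langle R_B\,\psi_\nu v,\psi_\nu v\rangle-C\,h\,\|v\|^2\\
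&\ge\sum_\nu{\rm Re}\,\langle R_{B_\nu}\,\psi_\nu v,\psi_\nu v\rangle-C\,h\,\|v\|^2
\ge-(\mathcal E_{k+1}+C\,h)\,\|v\|^2\,.
\end{align*}
Hence $\mathcal E_k\le\mathcal E_{k+1}+C\,h$. Iterating until $\delta_k\le h$ gives
$\mathcal E_0\le C\,h\,|\log h|$. Since $g_{\T^d}\ge0$, Theorem \ref{thm3} follows from \eqref{PP}. \qed

\appendix
\section{Integration by parts for Hermitian kernels}
\label{appA}

We prove here Lemma \ref{ipp}. Let $(G_{kl})$ be the Hermitian matrix of $G\in\mathcal H_m$ in the basis
$z_+^k\,z_-^{m-k}$, $0\le k\le m$. Then
$$
\sigma(G)\big(\cos\tfrac\xi2,\sin\tfrac\xi2\big)=\sum_{k,l=0}^mG_{kl}\,{\rm e}^{i\,(k-l)\,\xi}\,.
$$
The same substitution identifies $\mathcal F_m$ with the real trigonometric polynomials of degree at most $m$. Hence
$\sigma$ is onto, which proves (i).

As in \cite{CL}, (ii) follows by counting dimensions. The null space of $\sigma$ has dimension
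$(m+1)^2-(2\,m+1)=m^2$. Multiplication by $J$ maps $\mathcal H_{m-1}$, which also has dimension $m^2$, injectively into
this null space. It is therefore an isomorphism onto it.

The first statement in (iii) is the Fej\'er--Riesz theorem, according to which a nonnegative trigonometric polynomial
of degree $m$ is the squared modulus of a polynomial of degree at most $m$ in ${\rm e}^{i\,\xi}$. For the second one,
the mean value of $\sigma(G)$ is the trace of $(G_{kl})$, and a nonnegative matrix is bounded by its trace. \qed

\end{document}
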